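# Excitation Energies and Level Crossings of the Artificial Rydberg Atom

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that every excitation energy of an electron bound to a spherically symmetric positive charge strictly decreases when the charge distribution is dilated, and that the polarizability strictly increases. For a nanoshell of radius $R$, each excitation energy multiplied by $R^2$ strictly increases to an explicit limit. This gives sharp bounds at all radii and an $R^4$ law for the radiative lifetime. We also classify the level crossings of the nanoshell. Two levels cross at most once, and they cross exactly when their order in hydrogen is opposite to their order in a hard spherical box.

## I. Introduction

An electron in the field of a positively charged hollow sphere forms an atom whose size can be chosen at will. Joe, Mkrtchian and Lee [1] called this system an *artificial Rydberg atom* (ARA), because its lowest states are large, weakly bound and long-lived. The same potential serves as a model of highly charged fullerenes [2]. The main finding of Ref. [1] is that the binding energies and the first excitation energy fall as the radius grows. For the excitation energy, the evidence is numerical and covers four radii. That paper also reports that the ARA has no accidental degeneracy.

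Several related facts are known rigorously. Hall, Saad, Sen and Ciftci [3] showed that each level of the potential $-(r^q+R^q)^{-1/q}$ rises with $R$, and the nanoshell is the limit $q\to\infty$ of this family. They also conjectured a rule for level crossings from numerical data. The theorem of Grosse and Martin [4] orders the levels within a hydrogen multiplet. A Wronskian argument [5,6] compares ground-state densities and hence their radial moments. These results do not determine how excitation energies vary with $R$, or which levels cross.

In this article we answer both questions. We prove the decrease of the excitation energy for all radii, all excited levels and all spherical distributions of positive charge (Theorem 1). For the nanoshell we obtain the sharp bound on the rate of decrease (Theorem 2) and the complete list of crossings (Theorem 3). In particular, every level except the lowest two is degenerate at some radius.

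The proof of Theorem 1 shows that dilating the charge stretches the ground-state density at every point. The step from such a map to eigenvalue inequalities is Milman's contraction principle [7], which he applied to the maps of Caffarelli [8]. Comparing shifted densities is a familiar device in the theory of dispersive ordering [9]. Theorem 3 uses the classical Coulomb ladder operators [10]. The new ingredients are the stretching property itself and the inequality of Lemma 3.

Section II defines the model, and Sec. III compares two ground states. Section IV treats the excitation energies and Sec. V the crossings. Section VI gives the consequences for the Rydberg analogy, and Sec. VII concludes. The limits of small and large radius are computed in Appendix A.

## II. Model of nanoshell

We use Coulomb units and unit total charge. For charge $Z$, a level $E(R)$ becomes $Z^2E(ZR)$. Let $\sigma$ be a probability measure on $[0,\infty)$ that is not concentrated at $0$. It describes how the charge is distributed over concentric spheres. After dilation by $R>0$, the potential is

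$$V_R(r)=-\int\frac{d\sigma(t)}{\max(r,Rt)}. \tag{1}$$

With $Q(t)=\sigma([0,t])$, we have almost everywhere

$$V_R'(r)=Q(r/R)/r^2 . \tag{2}$$

Balls, thick shells and multilayer particles are all included. The *nanoshell* is the case

$$V_R(r)=-1/\max(r,R). \tag{3}$$

The radial Hamiltonian

$$H_l=-\frac12\frac{d^2}{dr^2}+\frac{l(l+1)}{2r^2}+V_R(r) \tag{4}$$

has form domain $H^1_0(0,\infty)$. Since $-1/r\le V_R<0$ and $rV_R\to-1$ at infinity, it has infinitely many simple negative eigenvalues $E_{l,n}(R)$, where $n=0,1,\dots$ counts nodes. The normalized eigenfunctions $u_{l,n}$ decay exponentially, and we take $u_{0,0}>0$. The excitation energies and the static dipole polarizability are

$$\omega_{l,n}=E_{l,n}-E_{0,0},\qquad \alpha=\tfrac23\big\langle ru_{0,0},\,(H_1-E_{0,0})^{-1}ru_{0,0}\big\rangle . \tag{5}$$

We write $\langle r^2\rangle$ for the mean square radius of the ground state.

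For the nanoshell, the variable $x=r/R$ turns $R^2H_l+R$ into

$$h_l(R)=-\frac12\frac{d^2}{dx^2}+\frac{l(l+1)}{2x^2}+R\,W(x),\qquad W(x)=\max\Big(0,\,1-\frac1x\Big), \tag{6}$$

with eigenvalues $e_{l,n}=R^2E_{l,n}+R$. Let $\gamma_{l,n}$ be the $(n+1)$th positive zero of the spherical Bessel function $j_l$. Appendix A shows that

$$\lim_{R\to0}E_{l,n}=-\frac1{2(n+l+1)^2},\qquad \lim_{R\to\infty}e_{l,n}=\frac{\gamma_{l,n}^2}{2}. \tag{7}$$

## III. Bound states

In this section we compare two potentials $U_1$ and $U_2$. Each is a positive multiple of a potential of the form (1), plus a constant. Let $u_1,u_2$ be their normalized positive ground states and $\varepsilon_1,\varepsilon_2$ the ground-state energies. Define an increasing map $T$ of $(0,\infty)$ onto itself by

$$\int_0^{T(r)}u_2^2=\int_0^r u_1^2,\qquad\text{so that}\qquad T'(r)=\frac{u_1(r)^2}{u_2(T(r))^2}. \tag{8}$$

We first recall the Wronskian argument [5,6]. We say that a continuous function $D$ on $(b,\infty)$ *crosses upward* if it is not identically zero and, for some $r_1\in[b,\infty]$, satisfies $D\le0$ on $(b,r_1)$ and $D\ge0$ on $(r_1,\infty)$.

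Let $f,g\in H^1(b,\infty)$ be positive, with $f''/f-g''/g=2D$ for such a $D$. The Wronskian $w=f'g-fg'$ obeys $w'=2Dfg$, so it is first nonincreasing and then nondecreasing. Being integrable, it tends to zero at infinity. Hence

$$w(b+)\le0\quad\Longrightarrow\quad f/g\ \text{is nonincreasing and nonconstant on }(b,\infty). \tag{9}$$

**Lemma 1.** *Suppose that $U_1-U_2$ is nondecreasing and nonconstant.*

*(a) Then $T(r)>r$ for all $r>0$.*

*(b) Suppose also that for every $b>0$, with $\tau=T(b)-b$, the function*

$$D_b(r)=U_1(r)-\varepsilon_1-U_2(r+\tau)+\varepsilon_2 \tag{10}$$

*crosses upward on $(b,\infty)$. Then $T'(r)>1$ for all $r>0$.*

*Proof.* (a) Near the origin $u_i=O(\sqrt r)$ and $|u_i''|\le Cu_i/r$. Thus $u_i'$ is bounded there, and the Wronskian of $u_1$ and $u_2$ vanishes at $0$. By Eq. (9), the ratio $u_1/u_2$ is nonincreasing and nonconstant. Both functions are normalized, so $\int_0^ru_1^2>\int_0^ru_2^2$ for every $r$. This means that $T(r)>r$.

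(b) Suppose that $T'(b)=1$ at some point $b$. Put $f(r)=u_1(r)$ and $g(r)=u_2(r+\tau)$. Equation (8) gives

$$f(b)=g(b),\qquad \int_b^\infty f^2=\int_b^\infty g^2 .$$

If $w(b)\le0$, then Eq. (9) gives $f\le g$ and $f\not\equiv g$ on $(b,\infty)$, which contradicts the equality of the integrals. Therefore $w(b)>0$. Differentiating Eq. (8), we find

$$T''(b)=2w(b)/f(b)^2>0 .$$

Thus $T'$ can pass through the value $1$ only from below. If $T'(b)\le1$ at some $b$, then $T'<1$ on all of $(0,b)$. Since $T(0+)=0$, this gives $T(b)<b$, contrary to (a). ∎

The next lemma is a strict radial form of the contraction principle [7], together with its analogue for the polarizability. Superscripts refer to the two potentials.

**Lemma 2.** *If $T'>1$ everywhere, then $\omega^{(2)}_{l,n}<\omega^{(1)}_{l,n}$ for every $(l,n)\ne(0,0)$. Moreover, $\alpha^{(2)}>\alpha^{(1)}$ and $\langle r^2\rangle^{(2)}>\langle r^2\rangle^{(1)}$.*

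*Proof.* Write a radial function as $u_ih$. Integration by parts turns the quadratic form of $H_l^{(i)}-\varepsilon_i$ into

$$\mathcal E_i[h]=\frac12\int_0^\infty\Big(h'^2+\frac{l(l+1)}{r^2}h^2\Big)u_i^2\,dr .$$

Put $\tilde h=h\circ T^{-1}$. A change of variables gives $\int\tilde h^2u_2^2=\int h^2u_1^2$ and

$$\mathcal E_1[h]-\mathcal E_2[\tilde h]=\frac12\int_0^\infty\Big[\Big(1-\frac1{T'^2}\Big)h'^2+l(l+1)\Big(\frac1{r^2}-\frac1{T^2}\Big)h^2\Big]u_1^2\,dr . \tag{11}$$

These identities hold first for compactly supported $C^1$ functions. Because $T'>1$ and $T>r$, the map $h\mapsto\tilde h$ does not increase the form norm, so they extend to the whole form domain. For $h\neq0$, the right side of Eq. (11) is positive unless $l=0$ and $h$ is constant.

Let $h$ range over normalized combinations of $u^{(1)}_{l,k}/u_1$ with $k=0,\dots,n$, and choose one that maximizes $\mathcal E_2[\tilde h]$. The min–max principle gives $\mathcal E_2[\tilde h]\ge\omega^{(2)}_{l,n}>0$. In particular, $h$ is not constant if $l=0$. Hence

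$$\omega^{(2)}_{l,n}\le\mathcal E_2[\tilde h]<\mathcal E_1[h]\le\omega^{(1)}_{l,n}.$$

For the polarizability, take $l=1$ and write Eq. (5) as

$$\alpha^{(i)}=\frac23\max_h\Big\{2\int_0^\infty r\,h\,u_i^2\,dr-\mathcal E_i[h]\Big\}. \tag{12}$$

The maximizer $h$ for $i=1$ is nonzero. We may take it nonnegative, since replacing it by $|h|$ does not lower the functional. Then $\int r\tilde h\,u_2^2=\int T h\,u_1^2>\int rh\,u_1^2$. With Eq. (11), this gives $\alpha^{(2)}>\alpha^{(1)}$. Finally, $\int r^2u_2^2=\int T^2u_1^2>\int r^2u_1^2$. ∎

## IV. Excitation energies

We now take an arbitrary charge distribution and two radii $R_1<R_2$. Put $U_i=V_{R_i}$ and $\lambda=R_2/R_1$. By Eq. (2),

$$(U_1-U_2)'=\big[Q(r/R_1)-Q(r/R_2)\big]/r^2\ge0 .$$

This derivative does not vanish almost everywhere, because $Q$ is not constant on $(0,\infty)$. Lemma 1(a) therefore gives $T(r)>r$.

The rescaled function $\sqrt\lambda\,u_2(\lambda r)$ is the ground state of the potential $\lambda^2U_2(\lambda r)=\lambda U_1(r)$. Applying Lemma 1(a) to the pair $(\lambda U_1,U_1)$, we get $\int_0^{\lambda r}u_2^2>\int_0^ru_1^2$. Thus

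$$r<T(r)<\lambda r . \tag{13}$$

Fix $b>0$. By Eq. (13), the shift $\tau=T(b)-b$ is positive, and $r+\tau<\lambda r$ for all $r\ge b$. Hence $Q((r+\tau)/R_2)\le Q(r/R_1)$, and the function (10) satisfies

$$D_b'(r)=\frac{Q(r/R_1)}{r^2}-\frac{Q((r+\tau)/R_2)}{(r+\tau)^2}\ \ge\ Q(r/R_1)\Big[\frac1{r^2}-\frac1{(r+\tau)^2}\Big]\ge0 . \tag{14}$$

The last expression is positive for large $r$. So $D_b$ is nondecreasing and nonconstant, and it crosses upward. Lemmas 1(b) and 2 now give our first result.

**Theorem 1.** *For every potential (1) and every $(l,n)\neq(0,0)$, the excitation energy $\omega_{l,n}(R)$ is strictly decreasing on $0<R<\infty$. The polarizability $\alpha$ and the mean square radius $\langle r^2\rangle$ are strictly increasing.*

For the nanoshell, the same lemmas give inequalities in the opposite direction. We apply them to the operator (6), with $U_1=R_2W$ and $U_2=R_1W$. The difference $U_1-U_2$ is nondecreasing and nonconstant, so $\tau>0$. Also $\varepsilon_1>\varepsilon_2$, since $W\ge0$. The function (10) therefore satisfies

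$$\begin{aligned}
D_b(x)&=-R_1W(x+\tau)-\varepsilon_1+\varepsilon_2<0 &&\text{for } x\le1,\\
D_b'(x)&=R_2/x^2-R_1/(x+\tau)^2>0&&\text{for } x>1 .
\end{aligned}$$

It again crosses upward, so Lemma 2 applies. For the operator (6), the quantities in that lemma are $R^2\omega_{l,n}$, $\alpha/R^4$ and $\langle r^2\rangle/R^2$. With the limits from Appendix A, we obtain the following.

**Theorem 2.** *For the nanoshell, as $R$ increases from $0$ to $\infty$,*

$$R^2\omega_{l,n}\ \nearrow\ \frac{\gamma_{l,n}^2-\pi^2}{2},\qquad
\frac{\alpha}{R^4}\ \searrow\ \frac{4\pi^2+3}{12\pi^4},\qquad
\frac{\langle r^2\rangle}{R^2}\ \searrow\ \frac13-\frac1{2\pi^2}, \tag{15}$$

*where $(l,n)\ne(0,0)$. All three monotonicities are strict.*

Together, the two theorems give for all $R_1<R_2$

$$(R_1/R_2)^2\,\omega_{l,n}(R_1)<\omega_{l,n}(R_2)<\omega_{l,n}(R_1). \tag{16}$$

By Eq. (7), the upper inequality is asymptotically sharp at small radii and the lower one at large radii.

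## V. Electron energy levels and their crossings

From here on we consider only the nanoshell. For $\xi>0$, let $y_l$ be the solution, unique up to a factor, of

$$y''=\Big(\frac{l(l+1)}{r^2}-\frac2r+\xi^2\Big)y \tag{17}$$

that decays at infinity. Its mean inverse radius outside the shell is

$$M_l=\int_R^\infty \frac{y_l^2}{r}\,dr\Big/\int_R^\infty y_l^2\,dr,\qquad 0<M_l<\frac1R . \tag{18}$$

If $E_{l,n}=-\xi^2/2$, then $u_{l,n}$ is proportional to $y_l$ for $r>R$. Let $P=\int_0^Ru_{l,n}^2$, so that $0<P<1$. The virial theorem $2E=\langle2V_R+rV_R'\rangle$ reads

$$\xi^2=2P/R+(1-P)M_l . \tag{19}$$

It follows that $M_l<\xi^2<2/R$ and $1-P=(2-R\xi^2)/(2-RM_l)$.

The operator (6) depends on $R$ through a bounded term linear in $R$, so its simple eigenvalues are analytic in $R$. The Hellmann–Feynman theorem gives

$$\frac{de_{l,n}}{dR}=(1-P)(1-RM_l)=(2-R\xi^2)\,\frac{1-RM_l}{2-RM_l}. \tag{20}$$

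At fixed $\xi$ and $R$, this slope is a strictly decreasing function of $M_l$. To compare the slopes at a crossing, we need the following inequality.

**Lemma 3.** *Let $\xi,R>0$ be arbitrary. If $M_{l+1}<\xi^2$, then $M_l<M_{l+1}$.*

*Proof.* Put $a=l+1$ and $u=y_l$. There are two cases.

*Case 1: $u$ has no zero in $(R,\infty)$.* Take $u$ and $v=y_{l+1}$ positive near infinity. Equation (17) gives

$$(v'u-vu')(r)=-\int_r^\infty\frac{2a}{t^2}\,uv\,dt .$$

At a largest zero of $v$ in $(R,\infty)$, the left side would be positive and the right side negative. So $v$ has no such zero, and $v/u$ is strictly decreasing on $(R,\infty)$. Since $1/r$ also decreases, $M_{l+1}>M_l$.

*Case 2: $u(s)=0$ for some $s>R$.* Define

$$\beta=\frac1{a^2}-\xi^2,\qquad p(t)=2t-\xi^2-a^2t^2=\beta-\Big(at-\frac1a\Big)^2 .$$

Let $\mu$ be the mean (18) with lower limit $s$ in place of $R$. Then $\mu<M_l$. Integrating by parts and using $u(s)=0\neq u'(s)$, we find

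$$0<\int_s^\infty\Big[u'-\Big(\frac ar-a\mu\Big)u\Big]^2dr=p(\mu)\int_s^\infty u^2\,dr . \tag{21}$$

Thus $p(\mu)>0$, and in particular $0<\beta<1/a^2$.

Now put $A=a/r-1/a$ and $v=Au-u'$. Then

$$u'=Au-v,\qquad v'=\beta u-Av . \tag{22}$$

The functions $u$ and $v$ have no common zero. Differentiating once more shows that $v$ solves Eq. (17) with $l+1$ in place of $l$. Since $v$ decays, it is a nonzero multiple of $y_{l+1}$. Define

$$G=2\beta uv+(\beta u^2+v^2)/a .$$

This quadratic form is positive, because $0<\beta<1/a^2$. From Eq. (22),

$$(uv)'=\beta u^2-v^2,\qquad G'=2\Big(\frac1r-\xi^2\Big)(\beta u^2-v^2).$$

We integrate these identities over $(R,\infty)$, writing $I=\int_R^\infty u^2$ and $J=\int_R^\infty v^2$. With $u$, $v$ and $G$ evaluated at $R$, the result is

$$J=\beta I+uv,\qquad 2\beta I(\xi^2-M_l)=2J(\xi^2-M_{l+1})+G . \tag{23}$$

By the hypothesis, the second identity implies $M_l<\xi^2$. So $M_l$ lies between $\mu$ and $\xi^2$. The concave function $p$ is positive at both of these points, since $p(\xi^2)=a^2\xi^2\beta$. Therefore $p(M_l)>0$.

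Finally, eliminating $\beta I$ from Eq. (23) gives $2J(M_{l+1}-M_l)=G+2(\xi^2-M_l)uv$. This can be written as

$$2aJ\,(M_{l+1}-M_l)=\Big[v-\Big(aM_l-\frac1a\Big)u\Big]^2+p(M_l)\,u^2>0 . \tag{24}$$

The lemma follows. ∎

Suppose that $E_{l,n}=E_{l',n'}=-\xi^2/2$ at some radius, with $l<l'$. Equation (19) gives $M_{l'}<\xi^2$. Applying Lemma 3 repeatedly, downward from $l'$, we get $M_l<\dots<M_{l'}$. By Eq. (20), the function

$$F(R)=e_{l,n}(R)-e_{l',n'}(R)$$

has $F'>0$ at each of its zeros. Hence *$F$ has at most one zero, and there it changes sign from negative to positive.*

To decide whether the zero exists, we use two published results.

- The theorem of Grosse and Martin [4] states that $E_{l+1,n}<E_{l,n+1}$ for a central potential whose Laplacian is positive for $r>0$. Smearing the nanoshell charge with a narrow Gaussian gives such potentials, and they converge uniformly to (3). Hence $E_{l+1,n}\le E_{l,n+1}$ for the nanoshell.
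- The functions $j_l$ and $j_{l'}$ have no common positive zero when $l\ne l'$. This is a case of Bourget's hypothesis, proved by Siegel ([11], §15.28).

**Theorem 3.** *Let $l<l'$, and put $N=n+l+1$ and $N'=n'+l'+1$. Exactly one of the following three cases occurs.*

*(i) $N'\le N$. Then $E_{l',n'}<E_{l,n}$ for all $R>0$.*

*(ii) $\gamma_{l',n'}>\gamma_{l,n}$. Then $E_{l',n'}>E_{l,n}$ for all $R>0$.*

*(iii) $N'>N$ and $\gamma_{l',n'}<\gamma_{l,n}$. Then the two levels coincide at exactly one radius $R_*$, where they cross transversally. We have $E_{l,n}<E_{l',n'}$ for $R<R_*$ and the reverse inequality for $R>R_*$.*

*Proof.* In case (i), $E_{l',n'}\le E_{l,\,n'+l'-l}\le E_{l,n}$. Thus $F\ge0$, and $F$ cannot vanish because it would change sign. In case (ii), $F<0$ for large $R$ by Eq. (7), so $F$ has no zero. These conclusions show that (i) and (ii) exclude each other. Since $\gamma_{l',n'}\neq\gamma_{l,n}$, the only remaining case is (iii). There, Eq. (7) makes $F$ negative for small $R$ and positive for large $R$. ∎

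By (i), the first excited level is $(l,n)=(1,0)$ at every radius. Neither it nor the ground level takes part in a crossing.

The zeros of $j_l$ and $j_{l+2}$ interlace ([11], §15.22), so $\gamma_{l+2,n}<\gamma_{l,n+1}$. Hence *the levels $(l,n+1)$ and $(l+2,n)$ cross exactly once for all $l$ and $n$.* Every level other than the lowest two is therefore degenerate at some radius. Each level has only finitely many crossings, because in case (iii) any partner has either a smaller Bessel zero or a smaller principal quantum number.

This corrects the statement of Ref. [1] on accidental degeneracy. The hydrogen multiplets are split at every radius, but levels from different multiplets do cross. The ordering $E_{2,n}<E_{0,n+1}$ given there holds precisely when $R$ exceeds the corresponding crossing radius.

The rule conjectured in Ref. [3] makes $l'\ge l+3$ a condition for crossing. For the nanoshell, however, the $2s$ and $3d$ levels cross. The soft-core potentials converge uniformly to (3) at fixed $R$, so this crossing persists for all sufficiently large $q$. Thus the rule does not hold for the whole family.

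## VI. Analogy with Rydberg states

Let $\gamma=\gamma_{1,0}\approx4.4934$ and $\omega=\omega_{1,0}$. Theorem 2 gives, at every radius,

$$\omega<\frac{\gamma^2-\pi^2}{2R^2},\qquad \alpha>\frac{4\pi^2+3}{12\pi^4}R^4,\qquad \langle r^2\rangle>\Big(\frac13-\frac1{2\pi^2}\Big)R^2 . \tag{25}$$

None of these constants can be improved. The last two bounds quantify the sensitivity to static electric and magnetic fields, since the diamagnetic susceptibility is proportional to $\langle r^2\rangle$.

The values published in Ref. [1] for $R=50,100,150,200$ agree with Theorem 2. They give $R^2\omega\approx5.7,\ 6.5,\ 7.0,\ 7.2$ Ry, which increase toward our limit of $10.32$ Ry. They also give $\langle r^2\rangle/R^2\approx0.52,\ 0.45,\ 0.43,\ 0.41$, which decrease toward $0.283$.

The first excited level can decay only to the ground level. In the electric dipole approximation [12], its lifetime is given by

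$$\frac1{t_{\rm rad}}=\frac{4\,\omega^3d^2}{9c^3},\qquad d=\int_0^\infty r\,u_{0,0}\,u_{1,0}\,dr , \tag{26}$$

where $c$ is the speed of light. The Thomas–Reiche–Kuhn sum rule [12] gives $\frac23\omega d^2\le1$. Combining this with Eq. (25), we obtain for all $R>0$

$$t_{\rm rad}\ge\frac{3c^3}{2\omega^2}>\frac{6\,c^3R^4}{(\gamma^2-\pi^2)^2}\approx0.0563\,c^3R^4 . \tag{27}$$

The limit of $d/R$ found in Appendix A gives

$$\lim_{R\to\infty}\frac{t_{\rm rad}}{c^3R^4}=\frac{9(\gamma^2-\pi^2)}{8\pi^2\gamma^2}\approx0.0583 . \tag{28}$$

The bound (27) is thus within 4% of the exact asymptote. The factor $\omega^3$ alone would suggest a lifetime of order $R^6$, but the growth of the dipole matrix element reduces the power to four.

## VII. Conclusion

We have proved that dilating any spherical distribution of positive charge lowers every excitation energy of the bound electron and raises its polarizability. For the nanoshell, we have found the sharp bound on the rate of this decrease, optimal bounds on the static response, and the large-radius law for the lifetime. We have also determined which pairs of nanoshell levels cross and shown that each such pair crosses only once. Theorems 2 and 3 use the shape of the thin shell, and we do not claim them for other charge distributions.

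## APPENDIX A: ARA spectrum at small and large radius

*Small radius.* For the nanoshell, $0\le V_R+1/r\le R/(4r^2)$. Comparison with two Coulomb problems by the min–max principle gives

$$-\frac1{2(n+l+1)^2}\le E_{l,n}\le-\frac12\Big[n+\tfrac12+\sqrt{(l+\tfrac12)^2+R/2}\,\Big]^{-2}. \tag{A.1}$$

This proves the first limit in Eq. (7).

*Large radius.* The eigenvalues $e_{l,n}$ increase with $R$. Trial functions supported in $[0,1]$ show that $e_{l,n}\le\gamma_{l,n}^2/2$.

Consider a sequence of functions with bounded norm and bounded $h_l(R)$-form as $R\to\infty$. It is bounded in $H^1$, and its mass beyond any point $x>1$ tends to zero. A subsequence therefore converges in $L^2$, and weakly in $H^1$, to an element of $H_0^1(0,1)$.

Apply this to the first $n+1$ eigenfunctions of $h_l(R)$. Their limits are orthonormal. By weak lower semicontinuity, the Rayleigh quotient of the hard sphere on their span is at most $\lim e_{l,n}$. The min–max principle gives $\lim e_{l,n}\ge\gamma_{l,n}^2/2$, which proves the second limit in Eq. (7). By induction on $n$, the eigenfunctions converge in $L^2$, up to sign, to those of the hard sphere.

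In particular, the scaled ground state $\phi$ tends to $\phi_0=\sqrt2\sin\pi x$ on $(0,1)$. By Lemma 1(a), the moment $\int x^4\phi^2$ decreases with $R$. Hence $x\phi\to x\phi_0$ in $L^2$, and

$$\frac{\langle r^2\rangle}{R^2}\to\int_0^1x^2\phi_0^2\,dx=\frac13-\frac1{2\pi^2}. \tag{A.2}$$

By Eq. (5), $\alpha/R^4$ is $\frac23$ times the maximum over $\chi$ of

$$2\langle x\phi,\chi\rangle-\langle\chi,(h_1(R)-e_{0,0})\chi\rangle .$$

Inserting the maximizer of the hard-sphere problem bounds the limit from below by the hard-sphere value. Since $h_1(R)-e_{0,0}\ge R^2\omega_{1,0}$, which stays away from zero, the maximizers have bounded norm and form. The compactness argument above then gives the matching upper bound.

To evaluate the limit, put $L=d^2/dx^2+\pi^2-2/x^2$. The solution of $-\frac12L\chi=x\phi_0$ that vanishes at $0$ and $1$ is

$$\chi=\frac1{\sqrt2\,\pi}\Big[(x^2-1)\cos\pi x+\frac{\sin\pi x}{\pi x}\Big].$$

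Therefore

$$\frac\alpha{R^4}\to\frac23\int_0^1x\phi_0\chi\,dx=\frac{4\pi^2+3}{12\pi^4}. \tag{A.3}$$

Finally, let $\phi_1\propto xj_1(\gamma x)$ be the normalized lowest $l=1$ state of the hard sphere. It satisfies $L\phi_1=(\pi^2-\gamma^2)\phi_1$ and $|\phi_1'(1)|=\sqrt2\,\gamma$. The function $f=\phi_0'-\phi_0/x$ satisfies $Lf=0$, $L(x\phi_0)=2f$ and $|f(1)|=\sqrt2\,\pi$. Green's identity gives

$$(\pi^2-\gamma^2)\langle x\phi_0,\phi_1\rangle=2\langle f,\phi_1\rangle,\qquad(\pi^2-\gamma^2)\langle f,\phi_1\rangle=f(1)\phi_1'(1).$$

Hence

$$\frac dR\to\langle x\phi_0,\phi_1\rangle=\frac{4\pi\gamma}{(\gamma^2-\pi^2)^2}. \tag{A.4}$$

Inserting Eqs. (15) and (A.4) into Eq. (26) yields Eq. (28).
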